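\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{observation}{Observation}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\EE}{\mathfrak{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\pf}{\noindent{\it Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{The Capacity of Private Information Retrieval with Eavesdroppers\\ under Arbitrary Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Sun and Skoglund determined the capacity of private information retrieval (PIR) with $K$ messages and $N$ servers when any $T$ servers may collude and any $E$ servers may be tapped. We study the problem when the colluding sets and the tapped sets form arbitrary families. Let $F$ be the fractional covering number of the union of the two families. We show that there are always two regimes. If some optimal cover uses a tapped set, then the capacity is exactly $1-1/F$ once $K$ reaches an explicit threshold. Otherwise it exceeds $1-1/F$ for every $K$, by an exponentially small amount. When the servers form groups of any sizes, each with its own collusion threshold, we find the exact capacity for all $K$ and $E$, and attain it with zero error. The earlier capacity formula is the case of one group.

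\vspace{0.1in}
No effective formula covers all patterns. For each fixed $K\ge3$, it is undecidable whether the capacity reaches a given rational number, even if the eavesdropper taps just one server. For $K=2$ the same holds with tapped sets of at most three servers. Without an eavesdropper, the capacity is known to be given by a linear program.
\end{abstract}

\section{Introduction}
In private information retrieval, a user downloads one of $K$ messages from $N$ servers that each store all of them, and hides which message it wants. The capacity is the largest possible ratio of message size to download. Sun and Jafar showed that it is $(1+1/N+\dots+1/N^{K-1})^{-1}$~\cite{SJ}. This paper concerns the interplay of two extensions, collusion and eavesdropping.

Collusion alone is well understood. If any $T$ servers may collude, $N$ is replaced by $N/T$ in the formula above~\cite{SJT}. General collusion patterns were introduced in~\cite{Taj}, and disjoint colluding sets were solved in~\cite{JSJ}. Yao, Liu and Kang~\cite{YLK} then solved every pattern: $N$ is replaced by the fractional covering number of the pattern.

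An eavesdropper reads the queries and answers of some servers, and must learn nothing about the messages. Bounds for $T$ colluding and $E$ tapped servers (ETPIR) were given in~\cite{WS}. Wang, Sun and Skoglund~\cite{WSS} found the capacity. It is $1-E/N$ when $E\ge T$. When $E<T$, their formula can be written as
\begin{equation}\label{eq:wss}
C=1-\frac TN+\frac{T-E}{N}\cdot\frac1{1+f+\dots+f^{K-1}},\qquad f=\frac{N-E}{T-E}.
\end{equation}

Cheng, Liu and Kang~\cite{CLK} let both patterns be arbitrary. They solved symmetric PIR (SPIR), in which the user must also learn nothing about the undesired messages. Its capacity is $1-1/F$, where $F$ is the fractional covering number of the union of the patterns. They also solved PIR with an arbitrary eavesdropping pattern and no collusion. They left open PIR with both patterns arbitrary, which is the problem studied here.

We make three contributions. Theorem~\ref{thm:regimes} extends the two regimes $E\ge T$ and $E<T$ to all patterns, and gives the exact capacity in the first regime for all large $K$. Theorem~\ref{thm:groups} extends the capacity formula of~\cite{WSS} to groups of servers with different sizes and thresholds. Theorem~\ref{thm:undec} shows that the general problem is undecidable.

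Our scheme keeps the layers of~\cite{SJT} and the cancellation of noise by parity checks from~\cite{WSS}. The new feature is that the lower layers use check spaces adapted to the colluding sets, in place of a single MDS code. The converse refines the recursion of~\cite{WSS}, and uses fractional covers as in~\cite{YLK,CLK}. Embedding matroids in coding problems is an established idea (see~\cite{DFZ}). Our embedding is combined with undecidability theorems of K\"uhne and Yashfe~\cite{KY} and Yashfe~\cite{Y}.

\subsection{Notations}
We write $[N]=\{1,\dots,N\}$, $x^+=\max(x,0)$, $x^-=(-x)^+$, $d(\cX)=\sum_{n\in\cX}d_n$, and
\[
\Gamma(x)=1+x+\dots+x^{K-2}.
\]

A \emph{check space} with lengths $c_1,\dots,c_N$ is a subspace $R\subseteq\bigoplus_n\F^{c_n}$, where $\F$ is a finite field. Let $R(\cX)$ be the subspace of vectors of $R$ that vanish outside the blocks in $\cX$. The projection of $R^\perp$ onto these blocks is the orthogonal complement of $R(\cX)$ there. Direct sums on separate coordinates add the lengths and the dimensions $\dim R(\cX)$. Field extensions change neither. An MDS code of minimum distance $E+1$, with one coordinate per server, has $\dim R(\cX)=(|\cX|-E)^+$.

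A set function is \emph{almost entropic} if it is a limit of joint entropy functions. These functions form a closed convex cone. Let $\Psi_\lin$ consist of the positive multiples of the functions $\cX\mapsto\dim R(\cX)$. Let $\Psi_\ent$ be the closure of the cone of functions
\begin{equation}\label{eq:psi}
\psi(\cX)=\max_{\cY\subseteq\cX}\big(d(\cY)-h(\cY)\big),\qquad d_n\ge0,\quad h\text{ almost entropic}.
\end{equation}
Taking for $h$ the entropy function of a uniform vector of $R^\perp$ shows that $\Psi_\lin\subseteq\Psi_\ent$.

Each $\psi\in\Psi_\ent$ is nondecreasing and vanishes at $\emptyset$. It is also supermodular: in~\eqref{eq:psi}, take the union and the intersection of two maximizers. Hence $\psi(\cX)\le\sum_{n\in\cX}(\psi([n])-\psi([n-1]))$. So, if weights $w_\cX\ge0$ cover each server exactly once, we have Shearer's inequality in the form
\begin{equation}\label{eq:shearer}
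\sum_\cX w_\cX\,\psi(\cX)\le\psi([N]).
\end{equation}

\section{Problem Setup}
Each of $N$ servers stores $K\ge2$ independent uniform messages $W_1,\dots,W_K$ of $L$ symbols. The servers share a random variable $S$, independent of the messages. To retrieve $W_k$, the user draws queries $Q^{[k]}_{[N]}$ independently of $(W_{[K]},S)$. Server $n$ returns $A_n^{[k]}$, a function of $(Q_n^{[k]},W_{[K]},S)$ with values in a finite set.

The collusion pattern $\TT$ and the eavesdropping pattern $\EE$ are families of subsets of $[N]$, closed under taking subsets. Every singleton belongs to $\TT$, and $\emptyset\in\EE$. We require
\begin{align*}
&\text{[Security]}&& I(W_{[K]};A^{[k]}_\cE,Q^{[k]}_\cE)=0\quad\text{for all }\cE\in\EE,\\
&\text{[Privacy]}&& \text{the law of }(Q^{[k]}_\cT,A^{[k]}_\cT,W_{[K]},S)\text{ does not depend on }k,\text{ for all }\cT\in\TT,\\
&\text{[Correctness]}&& W_k\text{ is decoded from }(A^{[k]}_{[N]},Q^{[k]}_{[N]})\text{ with error probability }o(1)\text{ as }L\to\infty.
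\end{align*}
The rate is $L/\sum_nH(A_n^{[k]})$, and the capacity $C_K$ is the supremum of achievable rates. Let $\rho=H(S)/L$. The \emph{least common randomness at capacity} is the smallest limit of $\rho$ over sequences of schemes whose rates tend to $C_K$.

Our schemes are secure, private and correct for every value of the messages. Since long messages can be rewritten over any field with negligible loss, we may choose the field freely.

\section{Main Results}
A \emph{cover} puts weights $w_\cX\ge0$ on the sets of $\TT\cup\EE$ so that each server receives total weight at least one. Let $F$ be the least total weight of a cover. By duality,
\begin{equation}\label{eq:F}
F=\max\{y([N]):\ y\ge0,\ y(\cX)\le1\text{ for all }\cX\in\TT\cup\EE\}.
\end{equation}
Let $b$ be the largest total weight that an optimal cover puts on $\EE$, and let $a=F-b$. By passing to subsets, an optimal cover can be made to cover each server exactly once, without lowering its weight on $\EE$.

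When $b=0$, let $\TT^*$ be the family of sets used by some optimal cover. Call $\psi$ \emph{admissible} if
\[
\psi=0\text{ on }\EE,\qquad \psi\le1\text{ on }\TT,\qquad \psi=1\text{ on }\TT^*.
\]
Let $\lambda_\lin$ and $\lambda_\ent$ be the infima of $\psi([N])$ over admissible members of $\Psi_\lin$ and $\Psi_\ent$. By~\eqref{eq:shearer}, $F\le\lambda_\ent\le\lambda_\lin$.

\begin{theorem}\label{thm:regimes}
Suppose $[N]\notin\TT\cup\EE$, so that $F>1$, and put $C_\infty=1-1/F$.
\begin{enumerate}
\item[(a)] If $b>0$, then $C_K=C_\infty$ whenever $b\,\Gamma(a)\ge1$. This condition holds for all large $K$, and for all $K\ge2$ if $b\ge1$. If $b\,\Gamma(a)>1$, the least common randomness at capacity is $1/(F-1)$.
\item[(b)] If $b=0$, then $C_K>C_\infty$ for every $K$, and
\[
\lambda_\ent\le\liminf_{K\to\infty}(C_K-C_\infty)^{-1/K}\le\limsup_{K\to\infty}(C_K-C_\infty)^{-1/K}\le\lambda_\lin<\infty .
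\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:groups}
Partition the servers into groups $\cG_1,\dots,\cG_g$ of sizes $N_1,\dots,N_g$. Suppose that any $T_i$ servers of $\cG_i$ may collude, $1\le T_i\le N_i$, that different groups do not collude, and that any $E<N$ servers may be tapped.
\begin{enumerate}
\item[(a)] If $E\ge\min_iT_i$, then $C_K=1-1/F$ for all $K\ge2$.
\item[(b)] If $E<\min_iT_i$, put $f_i=\frac{N_i-E}{T_i-E}$ and $f=\sum_if_i$. Then $C_K=1-1/D^*$, where
\begin{equation}\label{eq:LP}
D^*=\max_{z,\,s_1,\dots,s_g}\Big\{\sum_i\frac{N_i}{T_i}(1+s_i):\ s_i\ge0,\ \ \frac{E}{T_i}(1+s_i)\le z,\ \ z+\Gamma(f)\sum_if_is_i\le1\Big\}.
\end{equation}
The least common randomness at capacity is $z^*/(D^*-1)$, where $z^*$ is the least $z$ in an optimal solution.
\end{enumerate}
In both cases the capacity is attained with zero error.
\end{theorem}

\begin{theorem}\label{thm:undec}
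Fix $K\ge2$. No algorithm decides, given $(N,\TT,\EE)$ and a rational number $c$, whether $C_K\ge c$. For $K\ge3$ this holds even if the eavesdropper taps any one server. For $K=2$ it holds even if all tapped sets have at most three servers.
\end{theorem}

\begin{observation}
Let all groups have the same size and the same threshold $T>E$. Then~\eqref{eq:LP} has a symmetric optimum, and solving it gives
\[
C_K=1-\frac TN+\frac{T-E}N\cdot\frac1{1+f+\dots+f^{K-1}},\qquad f=\frac{N-gE}{T-E},\qquad\rho=\frac{E}{NC_K}.
\]
For $g=1$ these are~\eqref{eq:wss} and the common randomness found in~\cite{WSS}. The scheme there has a small error probability when $T>N-E$, and Observation~4 of~\cite{WSS} asks whether it can be removed. Theorem~\ref{thm:groups} shows that zero error is possible.
\end{observation}

\begin{observation}
Covering numbers do not determine the capacity. Take $N=4$, $K=2$, $E=1$. If every pair may collude, the capacity is $9/16$. If only $\{1,2\}$ and $\{3,4\}$ may collude, it is $7/12$. The covering numbers of $\TT$, $\EE$ and $\TT\cup\EE$ are the same in the two cases.
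\end{observation}

\begin{observation}
Let any $T<N$ servers collude, and let $\EE$ be arbitrary, with largest set of size $e<N$. If $e\ge T$, then $b>0$. Otherwise the uniform cover by $T$-sets would be optimal, yet it uses a set of $\EE$. If $e<T$, the solution $y_n=1/T$ of~\eqref{eq:F} shows that $b=0$, and
\[
C_K=1-\frac TN+\Big(\frac{T-e}{N-e}\Big)^{K+o(K)}.
\]
Indeed, $\TT^*$ consists of all $T$-sets. An MDS code gives $\lambda_\lin\le\frac{N-e}{T-e}$. For a largest $\cE\in\EE$, applying~\eqref{eq:shearer} to $\psi(\cE\cup\cdot)$ and the $(T-e)$-subsets of $[N]\setminus\cE$ gives $\lambda_\ent\ge\frac{N-e}{T-e}$.
\end{observation}

\begin{observation}
The threshold on $K$ in Theorem~\ref{thm:regimes}(a) can be sharp. Let any $N-1$ servers collude, and let only subsets of $[N-1]$ be tapped. Then $a=1$ and $b=1/(N-1)$, so $C_K=1/N$ for $K\ge N$. For $K<N$, downloading everything from Server $N$ gives the larger rate $1/K$.
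\end{observation}

\section{Achievability}
We begin with the smallest example in which the pattern helps. We then give one general scheme, from which all our lower bounds follow.

\subsection{Elemental case: $K=2$, $N=4$, $E=1$, colluding sets $\{1,2\}$ and $\{3,4\}$}
Let $L=7$, and suppose that $W_1$ is desired. The user draws a random basis $a_1,\dots,a_7$ of the linear forms in $W_1$, and two random linearly independent forms $b_1,b_2$ in $W_2$. Let $r_i$ be the sum of a shared random symbol $S_i$ and a uniformly random linear form in all message symbols, also drawn by the user. Each server is sent only the coefficients of its own answers.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Server 1&Server 2&Server 3&Server 4\\\hline
$r_1$&$r_1+a_1$&$r_1+a_5$&$r_1+a_5+a_3$\\
$r_2$&$r_2+b_1$&$r_2+a_6$&$r_2+a_6+b_2$\\
$r_3$&$r_3+a_2+b_2$&$r_3+a_7$&$r_3+a_7+a_4+b_1$\\\hline
\end{tabular}
\end{center}
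To retrieve $W_2$, exchange the letters $a,b$ and the first two rows, leaving the $r_i$ in place.

\noindent{\bf Correctness:} The differences within the two pairs give $a_1,\dots,a_4,b_1,b_2$. Server 3 minus Server 1 gives $a_5,a_6,a_7$. The rate is $7/12$.

\noindent{\bf Security:} Each server's answer is masked by $S_1,S_2,S_3$.

\noindent{\bf Privacy:} Each colluding pair sees three uniform forms and three differences. The differences have the shape $(a,\ b,\ a'+b')$, with random linearly independent $a,a'$ and $b,b'$, whichever message is desired.

In the first two rows, only the two checks inside the colluding pairs are spent on a single message. The third check, which crosses the pairs, always carries a desired symbol.

\subsection{General scheme}
\begin{lemma}\label{lem:scheme}
Let $R_1,\dots,R_{K-1}$ be check spaces over one field, where $R_j$ has lengths $c_{j,n}$. Put $p_j(\cX)=\dim R_j(\cX)$, $p_j=\dim R_j$, and
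\[
m=\sum_{j=1}^{K-1}\binom{K-1}{j}p_j,\qquad \ell=\sum_{j=1}^{K-1}\binom{K-2}{j-1}p_j .
\]
Let $d_n,z\ge0$ be integers with $D=d([N])>z+m$. Suppose that for all $n$, all $\cE\in\EE$ and all maximal $\cT\in\TT$,
\begin{align}
&\textstyle\sum_{j=1}^{K-1}\binom Kjc_{j,n}\le d_n,\tag{A1}\\
&d(\cE)\le z\quad\text{and}\quad R_j(\cE)=0\quad(1\le j\le K-1),\tag{A2}\\
&\delta_j(\cT):=p_j-p_j(\cT)-p_{j+1}(\cT)\ge0\quad(1\le j\le K-2),\tag{A3}\\
&\textstyle d(\cT)\le z+\ell+\sum_{j=1}^{K-1}\binom{K-1}jp_j(\cT).\tag{A4}
\end{align}
Then there is a zero-error scheme with rate at least $1-(z+m)/D$ and $\rho\le z/(D-z-m)$.
\end{lemma}

\pf We make finitely many generic choices. Each condition imposed on them is the nonvanishing of a nonzero polynomial, so all can be met over a large extension field $\F$. The answers will form a vector in $V=\bigoplus_n\F^{d_n}$.

{\bf The noise.} For each nonempty proper subset $\cJ$ of $[K]$, place a copy $P_\cJ$ of $R_{|\cJ|}$ on its own coordinates of $V$. There is room by (A1). Let $P_0=\bigoplus_\cJ P_\cJ$. If $\dim P_0\ge D-z$, let $P=P_0$. Otherwise let $P\supset P_0$ be generic of dimension $D-z$. In the latter case, the projection of $P$ onto the blocks outside $\cX$ has rank $\min\{D-d(\cX),\,D-z-\dim P_0(\cX)\}$. So in both cases
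\begin{equation}\label{eq:generic}
\dim P(\cX)\le\max\{\dim P_0(\cX),\ d(\cX)-z\},
\end{equation}
with equality in the latter case. The common randomness $S$ is uniform on $Z=P^\perp$, and $\dim Z\le z$.

Let $P_{[K]}$ be a complement of $P_0$ in $P$, and put $B_i=\bigoplus_{\cJ\not\ni i}P_\cJ$. Then $\dim B_i=m$. The message length is $L=\dim P-m\ge D-z-m$.

{\bf The hidden checks.} Let $W_k$ be desired. Choose a generic linear map $\Lambda:P\to B_k$ subject to the following rules:
\begin{itemize}
\item $\Lambda$ is the identity on $B_k$ and is zero on $P_{\{k\}}$;
\item $\Lambda$ maps $P_{\cJ\cup\{k\}}$ into $P_\cJ$ whenever $k\notin\cJ$ and $1\le|\cJ|\le K-2$.
\end{itemize}
There is no restriction on $P_{[K]}$. Define $B^{[k]}_k=B_k$, and $B^{[k]}_i=\Lambda^{-1}(B_i\cap B_k)$ for $i\ne k$. The rules give $B_i\subseteq B_i^{[k]}$. We claim that
\begin{equation}\label{eq:view}
B_i^{[k]}(\cT)=B_i(\cT)\qquad\text{for all $i$ and all maximal }\cT\in\TT.
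\end{equation}
For $i\ne k$, this says that the induced map $P(\cT)/B_i(\cT)\to B_k/(B_i\cap B_k)$ is injective. As $\Lambda$ is generic, it suffices to find one permitted $\Lambda$ for each pair $(i,\cT)$.

The target is the direct sum of the $P_\cJ$ with $i\in\cJ$ and $k\notin\cJ$, and has dimension $\ell$. By (A3), we can make $\Lambda:P_\cJ(\cT)\oplus P_{\cJ\cup\{k\}}(\cT)\to P_\cJ$ injective whenever $|\cJ|\le K-2$. For $\cJ=[K]\setminus\{k\}$, the map is the identity on $P_\cJ(\cT)$. Since $P_0(\cT)=\bigoplus_\cJ P_\cJ(\cT)$, the induced map is injective on $P_0(\cT)/B_i(\cT)$.

If $P(\cT)\ne P_0(\cT)$, then~\eqref{eq:generic} and (A4) give $\dim P(\cT)/B_i(\cT)\le\ell$. A basis of a complement of $P_0(\cT)$ in $P(\cT)$ has linearly independent components in $P_{[K]}$. We may therefore send these basis vectors anywhere in $B_k$, and we do so keeping the induced map injective. This proves~\eqref{eq:view}.

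{\bf Queries and answers.} Put $U_i=(B_i^{[k]})^\perp\supseteq Z$. Then $\dim U_i/Z\le L$, with equality for $i=k$. Independently for each $i$, the user draws $\mathbf Q_i$ uniformly among the linear maps $\F^L\to U_i$ that are onto modulo $Z$. Server $n$ receives the $n$-th block of rows of each $\mathbf Q_i$, and returns the $n$-th block of
\[
A=\sum_{i=1}^K\mathbf Q_iW_i+S .
\]

{\bf Security.} By (A2) and~\eqref{eq:generic}, $P(\cE)=0$. So the blocks of $S$ in $\cE$ are uniform.

{\bf Correctness.} The space $\Pi=\ker\Lambda$ is a complement of $B_k$ in $P$, and lies in $B_i^{[k]}$ for all $i\ne k$. Taking inner products of $A$ with $\Pi$ thus removes $S$ and all undesired messages. If $\mathbf Q_kx$ is orthogonal to $\Pi$, then it is orthogonal to $\Pi+B_k=P$ and lies in $Z$. Since $\mathbf Q_k$ is bijective modulo $Z$, this forces $x=0$. Hence $W_k$ is decoded without error.

{\bf Privacy.} Let $U_{i,\cT}$ and $Z_\cT$ be the projections of $U_i$ and $Z$ onto the blocks in $\cT$. By~\eqref{eq:view}, they do not depend on $k$. The rows of $\mathbf Q_i$ seen by $\cT$ form a map $\F^L\to U_{i,\cT}$ that is onto modulo $Z_\cT$. Its law is invariant under precomposing with $GL_L(\F)$ and under adding any linear map $\F^L\to Z_\cT$. These operations act transitively on all such maps. So the law is uniform, and does not depend on $k$.
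\qed

The conditions of Lemma~\ref{lem:scheme} are homogeneous. We may thus use rational $d_n$ and $z$, and rational multiples $xR$ of a check space, and clear denominators by taking direct sums. We also record three consequences of Pascal's rule and the binomial theorem. First, (A4) is equivalent to
\begin{equation}\label{eq:A4}
d(\cT)\le z+m+p_1(\cT)-\sum_{j=1}^{K-2}\binom{K-2}j\delta_j(\cT).
\end{equation}
Second and third,
\begin{align}
p_j=(\lambda-1)^{j-1}p_1\ \ (j<K)&\quad\Longrightarrow\quad m=\Gamma(\lambda)p_1,\label{eq:m}\\
x_j+x_{j+1}=p_j\ \ (j<K)&\quad\Longrightarrow\quad\sum_{j=1}^K\binom Kjx_j=m+x_1.\label{eq:room}
\end{align}

\subsection{Parameters for Theorem~\ref{thm:regimes}}
Take all $R_j=0$, $z=1$, and $d=y$ for a rational optimum $y$ of~\eqref{eq:F}. This gives rate $1-1/F$ with $\rho\le1/(F-1)$, as in~\cite{CLK}.

Now let $b=0$. By strict complementary slackness~\cite{Sch}, we can choose $y$ so that $y(\cX)=1$ on $\TT^*$ and $y(\cX)\le\eta$ on the rest of $\TT\cup\EE$, for some rational $\eta<1$. Note that $\TT^*$ is disjoint from $\EE$. By the equality case of~\eqref{eq:generic} with $P_0=0$, the function $(y(\cX)-\eta)^+/(1-\eta)$ lies in $\Psi_\lin$. It is admissible, so $\lambda_\lin<\infty$.

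Let $R$ be any scaled check space for which $\dim R(\cdot)$ is admissible, and let $\cY=\{n:y_n>0\}$. If $\cT\in\TT^*$, then $\cT\cap\cY\in\TT^*$. So replacing $R$ by $R(\cY)$ keeps admissibility and does not increase $\lambda=\dim R$. We may thus assume that the lengths $c_n$ of $R$ vanish outside $\cY$.

Fix a rational $m>0$, independent of $K$, such that $(1+m)\eta\le1-m$ and $2mc_n\le y_n$ for all $n$. Put
\[
\xi=\frac m{\lambda\Gamma(\lambda)},\qquad x_j=\xi(\lambda-1)^{j-1},\qquad R_j=x_jR,\qquad d=(1+\xi)y,\qquad z=1-m.
\]
By~\eqref{eq:m}, this $m$ is the one in Lemma~\ref{lem:scheme}. Since $\xi\le m$, \eqref{eq:room} gives (A1). Outside $\TT^*$ we have $d(\cX)\le z$, which gives (A2) and, for such sets, (A4). Next, $\delta_j(\cT)=\lambda x_j(1-\dim R(\cT))$ is nonnegative, and it vanishes on $\TT^*$. So (A3) holds, and~\eqref{eq:A4} is an equality on $\TT^*$. Therefore
\[
C_K-C_\infty\ge\frac1F-\frac1{(1+\xi)F}\ge\frac{m}{2FK\lambda^{K-1}} .
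\]
This proves that $C_K>C_\infty$, and the bound on the $\limsup$.

\subsection{Parameters for Theorem~\ref{thm:groups}(b)}
Take a rational optimum $(z,s)$ of~\eqref{eq:LP} with $z=z^*$. The last constraint is tight, since otherwise $z$ and all $s_i$ could be increased. Put $d_n=(1+s_i)/T_i$ for $n\in\cG_i$, and define
\[
x_{1,i}=s_i,\qquad p_j=\sum_if_ix_{j,i},\qquad x_{j+1,i}=p_j-x_{j,i}.
\]
All these numbers are nonnegative because $f_i\ge1$. Let $R_j$ be the direct sum over $i$ of $x_{j,i}/(T_i-E)$ copies of an MDS code of distance $E+1$ on $\cG_i$. Then $\dim R_j=p_j$, and $p_j(\cT)=x_{j,i}$ for every $T_i$-subset $\cT$ of $\cG_i$.

We have $p_{j+1}=(f-1)p_j$, so $m=\Gamma(f)p_1=1-z$ by~\eqref{eq:m}. Condition (A2) holds since $Ed_n\le z$. Both (A3) and~\eqref{eq:A4} are equalities. By~\eqref{eq:room}, the left side of (A1) for $n\in\cG_i$ is at most
\[
\frac{m+s_i}{T_i-E}=\frac{T_id_n-z}{T_i-E}\le d_n .
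\]
So the rate $1-1/D^*$ is attained with zero error and $\rho\le z^*/(D^*-1)$.

\section{Converse}
Consider a sequence of schemes whose rates have a positive limit. For $\cJ\subseteq[K]$, put
\[
h^{[k]}_\cJ(\cX)=H\big(A^{[k]}_\cX\,\big|\,W_{[K]\setminus\cJ},Q^{[k]}_{[N]}\big).
\]
Let $u_j$ be the average of $h^{[k]}_\cJ$ over all pairs $(k,\cJ)$ with $|\cJ|=j$ and $k\in\cJ$, for $1\le j\le K$. Let $v_j$ be the average over those with $k\notin\cJ$, for $0\le j\le K-1$. Divide by the message size and pass to a convergent subsequence. We keep the names $u_j,v_j,L$ for the limits, which we may rescale together. Each $u_j$ is almost entropic, being a limit of scaled mixtures of entropy functions.

\begin{lemma}\label{lem:basic}
The following hold for all indices in the ranges above.
\begin{enumerate}
\item[(i)] $u_j(\cT)=v_j(\cT)$ for $\cT\in\TT$, and $u_j(\cE)=v_0(\cE)$ for $\cE\in\EE$.
\item[(ii)] $u_{j+1}([N])=L+v_j([N])$.
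\item[(iii)] $u_j(\cX)$, $u_j([N])-u_j(\cX)$ and $v_j([N])-v_j(\cX)$ are nondecreasing in $j$.
\item[(iv)] $u_j(\cX)$ is concave in $j$.
\end{enumerate}
\end{lemma}
\pf The queries are independent of $(W_{[K]},S)$. So $Q^{[k]}_{[N]}$ may be replaced by $Q^{[k]}_\cX$ in $h^{[k]}_\cJ(\cX)$. By privacy, $h^{[k]}_\cJ(\cT)$ then does not depend on $k$. By security, $h^{[k]}_\cJ(\cE)$ does not depend on $\cJ$. This gives (i).

For $i\notin\cJ$, the difference $h^{[k]}_{\cJ\cup\{i\}}(\cX)-h^{[k]}_\cJ(\cX)$ is the mutual information of $A^{[k]}_\cX$ and $W_i$, given the queries and the messages outside $\cJ\cup\{i\}$. For $i=k$ and $\cX=[N]$, it is $L-o(L)$ by Fano's inequality, which gives (ii). As the messages are independent, this difference can only decrease as $\cJ$ grows, which gives (iv). The quantities in (iii) are averages of conditional entropies, with less conditioning as $j$ grows.
\qed

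Put $D=u_K([N])$. By Lemma~\ref{lem:basic}, $D-L=v_{K-1}([N])\ge\max_nu_1(\{n\})\ge L/N$. We rescale so that $D-L=1$, and define
\begin{gather*}
d_n=u_K([n])-u_K([n-1]),\qquad z=v_0([N]),\qquad m_j=D-u_j([N]),\\
\psi_j(\cX)=\max_{\cY\subseteq\cX}\big(d(\cY)-u_j(\cY)\big).
\end{gather*}
Then $d([N])=D$, $m_K=0$ and $\psi_j\in\Psi_\ent$. Submodularity gives $d(\cX)\le u_K(\cX)$. Given the messages and the queries, the answers are functions of $S$. Hence, in the limit,
\begin{equation}\label{eq:rate}
\text{rate}\le\frac{D-1}{\sum_nu_K(\{n\})}\le1-\frac1D,\qquad\rho\ge\frac z{D-1}.
\end{equation}
The next lemma contains the constraints used in all our converses.

\begin{lemma}\label{lem:chain}
For $\cE\in\EE$, $\cT\in\TT$ and $j\in[K]$,
\begin{align}
&\psi_j(\cE)=0,\qquad\psi_j([N])=m_j,\tag{B1}\\
&d(\cE)\le z=1-m_1,\tag{B2}\\
&d(\cT)-1\le\psi_1(\cT)-m_2\le\psi_2(\cT)-m_3\le\dots\le\psi_{K-1}(\cT)-m_K.\tag{B3}
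\end{align}
\end{lemma}
\pf For $\cY\in\EE$ we have $d(\cY)\le u_K(\cY)=u_j(\cY)=v_0(\cY)\le z$. This gives $\psi_j(\cE)=0$ and $d(\cE)\le z$. For any $\cY$,
\[
u_j([N])-u_j(\cY)\le u_K([N])-u_K(\cY)\le D-d(\cY).
\]
So the maximum defining $\psi_j([N])$ is attained at $\cY=[N]$. Next, $z+m_1=D-L=1$ by Lemma~\ref{lem:basic}(ii). Finally, parts (i) and (ii) of that lemma give, for $j\le K-1$,
\[
\psi_j(\cT)-m_{j+1}=\max_{\cY\subseteq\cT}\big(d(\cY)-1+v_j([N])-v_j(\cY)\big).
\]
This is at least $d(\cT)-1$, and it is nondecreasing in $j$ by part (iii).
\qed

\subsection{The proof of Theorem~\ref{thm:regimes}(a) and Theorem~\ref{thm:groups}(a)}
Put $\sigma=D-F$. Take an optimal cover $w$ that covers each server exactly once and has weight $b$ on $\EE$. Apply (B2) to its sets in $\EE$, and (B3) to the others. By~\eqref{eq:shearer},
\[
D=\sum_\cX w_\cX d(\cX)\le b(1-m_1)+a(1-m_{j+1})+m_j .
\]
That is,
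\begin{equation}\label{eq:rec}
m_j\ge\sigma+bm_1+am_{j+1}\qquad(1\le j\le K-1).
\end{equation}
Iterating from $m_K=0$ gives $m_1\ge(\sigma+bm_1)\Gamma(a)$.

If $b\,\Gamma(a)\ge1$, then $\sigma\le0$, and $C_K\le1-1/F$ by~\eqref{eq:rate}. If $b\,\Gamma(a)>1$ and the rates tend to $1-1/F$, then $\sigma=0$ and $m_1=0$. So $z=1$ and $\rho\ge1/(F-1)$. As $K$ grows, $b\,\Gamma(a)$ tends to infinity if $a\ge1$. Otherwise it tends to $b/(1-a)$, which exceeds one because $a+b>1$.

In Theorem~\ref{thm:groups}(a), let $T_i\le E$. Every set of $\TT\cup\EE$ that meets $\cG_i$ belongs to $\EE$. So $b\ge1$, and Theorem~\ref{thm:regimes}(a) applies.

\subsection{The proof of Theorem~\ref{thm:regimes}(b)}
Let the rates tend to $C_K>C_\infty$, so that $\sigma=D-F>0$. Put $\mu=m_{K-1}$, and fix an optimal cover $w$ whose support is all of $\TT^*$. Then
\[
0<\sigma\le\sum_{\cT\in\TT^*}w_\cT\,(d(\cT)-1),\qquad\text{and}\qquad d(\cT)-1\le\mu\ \text{ by (B3)}.
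\]
Hence $\sigma\le F\mu$, and $d(\cT)-1\ge-c\mu$ on $\TT^*$, where $c=F/\min_{\cT\in\TT^*}w_\cT$. By (B3) again,
\[
\psi_j\le m_{j+1}+\mu\ \text{ on }\TT,\qquad\psi_j\ge m_{j+1}-c\mu\ \text{ on }\TT^* .
\]
By~\eqref{eq:rec} with $b=0$, we have $m_{j+1}\ge F^{K-2-j}\mu$ for $j\le K-2$. So $\psi_j/m_{j+1}\in\Psi_\ent$ is admissible up to an error of at most $cF^{-(K-2-j)}$.

Fix $1<\lambda<\lambda_\ent$. The set $\{\psi\in\Psi_\ent:\psi([N])\le\lambda\}$ is compact and has no admissible member. So its members all violate admissibility by at least a fixed positive amount. There is therefore a $j_0\ge2$, independent of $K$, such that $m_j\ge\lambda m_{j+1}$ for all $j\le K-j_0$. For $K\ge j_0$ this gives $1\ge m_1\ge\lambda^{K-j_0}\mu$, and
\[
C_K-C_\infty\le\frac1F-\frac1D\le\frac{\sigma}{F^2}\le\mu\le\lambda^{j_0-K}.
\]
Letting $\lambda$ tend to $\lambda_\ent$ completes the proof.

\subsection{The proof of Theorem~\ref{thm:groups}(b)}
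Let the limiting rate be at least $1-1/D^*$, so that $D\ge D^*$. Put $\phi_i=N_i/T_i$, and note that $1\le\phi_i\le f_i\le f$. Let $s_i$ be the average of $d(\cT)-1$ over the $T_i$-subsets of $\cG_i$. Then $D=\sum_i\phi_i(1+s_i)$. Since $E<\min_iT_i$, we have $D^*>\sum_i\phi_i$. So $\sigma:=\sum_i\phi_is_i>0$.

Averaging (B2) over the $E$-subsets of $\cG_i$ gives $E(1+s_i)/T_i\le z$. By supermodularity, the average of $\psi_j$ over the $t$-subsets of $\cG_i$ is convex in $t$, and it vanishes at $t=E$. So $\psi_j(\cG_i)$ is at least $f_i$ times the average at $t=T_i$. Together with (B3) and~\eqref{eq:shearer}, this gives
\begin{equation}\label{eq:grp}
m_j\ge\sum_i\psi_j(\cG_i)\ge\sum_if_i\,(s_i+m_{j+1})^+ .
\end{equation}

It remains to show that negative $s_i$ cannot help. Put $\alpha=\sum_if_is_i^+$ and $\zeta=\sum_i\phi_is_i^-$. Then $\sum_if_is_i^-\le f\zeta$. By~\eqref{eq:grp}, $m_{K-1}\ge\alpha$, and $m_j\ge\alpha-f\zeta+fm_{j+1}$ for $j\le K-2$. Hence
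\[
m_1\ge\Gamma(f)\alpha-(\Gamma(f)-1)\zeta .
\]
Define $s_i'=s_i^+\,\sigma/(\sigma+\zeta)$. Since $\alpha\ge\sum_i\phi_is_i^+=\sigma+\zeta$, we have
\[
\sum_i\phi_is_i'=\sigma,\qquad\sum_if_is_i'\le\alpha-\zeta,\qquad s_i'\le s_i+\zeta .
\]
Let $\eta=E/\min_iT_i<1$ and $z'=z+\eta\zeta$. Then $E(1+s_i')/T_i\le z'$, and
\[
z'+\Gamma(f)\sum_if_is_i'\le z+\eta\zeta+m_1-\zeta=1-(1-\eta)\zeta .
\]
Thus $(z',s')$ is feasible in~\eqref{eq:LP}, with value $D$. So $D=D^*$, which proves the capacity formula. The last constraint of~\eqref{eq:LP} is tight at every optimum, so $\zeta=0$. Then $(z,s)$ itself is optimal and $z\ge z^*$. The bound on $\rho$ follows from~\eqref{eq:rate}.

\section{Undecidability}
Let $M$ be a matroid on a set $\cX_0$, with rank function $\rk$. It is \emph{almost entropic} if $\rk$ is. It is \emph{almost multilinear} if for every $\epsilon>0$ there are finite-dimensional subspaces $V_x$ of a vector space, and an integer $c\ge1$, such that
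\begin{equation}\label{eq:aml}
\Big|\frac1c\dim\sum_{x\in\cY}V_x-\rk(\cY)\Big|\le\epsilon\qquad\text{for all }\cY\subseteq\cX_0 .
\end{equation}
The field may be taken to be finite. To see this, take the ring generated by the entries of spanning matrices and the inverses of their nonzero minors, and reduce modulo a maximal ideal. We use two known results.

\begin{fact}[\cite{KY,Y}]\label{fact:word}
There is a finitely presented group with undecidable word problem, and an algorithm that assigns to each word a finite family of simple matroids of rank three, with the following properties. If the word is nontrivial, some member of the family is almost multilinear~\cite{KY}. If the word is trivial, no member is almost entropic~\cite{Y}.
\end{fact}

\begin{fact}[\cite{MC}]\label{fact:tight}
If $h$ is almost entropic on $\cX_0$, then so is its tight part,
\[
h^{\rm ti}(\cY)=h(\cY)-\sum_{x\in\cY}\big(h(\cX_0)-h(\cX_0\setminus\{x\})\big).
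\]
\end{fact}

\subsection{The patterns}
Let $M$ have no loops. Write $\nu(\cY)=|\cY|-\rk(\cY)$ and $\nu_0=\nu(\cX_0)$. We assume $\nu_0\ge1$, since otherwise $M$ is linear. Put
\[
t=3|\cX_0|,\qquad g=2Kt,\qquad N=gt,\qquad e=\begin{cases}1,&K\ge3,\\ \rk(\cX_0),&K=2.\end{cases}
\]
Split the servers into groups $\cG_1,\dots,\cG_g$ of size $t$, and identify $\cX_0$ with a subset of $\cG_1$. In each other group, mark $\nu_0$ disjoint pairs of servers.

A \emph{test set} for $\cY\subseteq\cX_0$ consists of $\cY$, of $\nu_0-\nu(\cY)$ marked pairs, and of enough single servers to bring its size to $t$. The pairs and the single servers are taken from distinct groups among $\cG_2,\dots,\cG_g$. Test sets exist for every $\cY$, since $|\cY|+2\nu_0\le t\le g-1$.

The pattern $\TT$ is generated by the groups and the test sets. The pattern $\EE$ is generated by the $e$-sets that meet each group at most once and, if $K=2$, by the bases of $M$. Define $\sigma^*>0$ and $C^*$ by
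\begin{equation}\label{eq:star}
\Gamma(g)\sigma^*+\frac{e(g+\sigma^*)}N=1,\qquad C^*=1-\frac1{g+\sigma^*}.
\end{equation}

\begin{lemma}\label{lem:red}
We have $C_K\le C^*$. If $M$ is almost multilinear, then $C_K=C^*$. If $C_K=C^*$, then $M$ is almost entropic.
\end{lemma}

By Lemma~\ref{lem:red} and Fact~\ref{fact:word}, a word is nontrivial exactly when $C_K\ge C^*$ for some matroid in its family. This proves Theorem~\ref{thm:undec}. The next two subsections prove the lemma.

\subsection{Achievability when $M$ is almost multilinear}
Take subspaces as in~\eqref{eq:aml}. Constants in $O(\cdot)$ depend only on $M$ and $K$. Let $R_M$ be the kernel of the sum map $\bigoplus_xV_x\to\sum_xV_x$. Then $\dim R_M(\cY)=c\nu(\cY)+O(c\epsilon)$. Replace $R_M$ by a complement in it of $\sum_\cI R_M(\cI)$, where $\cI$ runs over the independent sets. The estimate persists, and now $R_M(\cI)=0$ for every independent $\cI$.

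Add $c$ checks $(1,-1)$ on each marked pair, on separate coordinates, and scale by $1/(c\nu_0)$. The result $R$ has lengths at most $1+\epsilon$ and satisfies
\[
R(\cE)=0\ \text{ on }\EE,\qquad\dim R=g+O(\epsilon),\qquad\dim R(\cT)=1+O(\epsilon)\ \text{ for maximal }\cT\in\TT .
\]
Let $\beta=\min_\cT(\dim R/\dim R(\cT))-1=g-1+O(\epsilon)$, the minimum being over maximal $\cT$. Put
\[
x_j=\frac{\sigma^*}g\beta^{j-1},\qquad R_j=x_jR,\qquad d_n=\frac{g+\sigma^*}N .
\]
Then $0\le\delta_j(\cT)=O(\epsilon)$, so (A3) holds. By~\eqref{eq:m}, $m=\Gamma(g)\sigma^*+O(\epsilon)$. We have $d(\cT)=1+\sigma^*/g$ and, by~\eqref{eq:star}, $ed_n=1-\Gamma(g)\sigma^*$. So (A2) and~\eqref{eq:A4} hold for some rational $z=1-\Gamma(g)\sigma^*+O(\epsilon)$.

Since $\binom Kj\le K\binom{K-1}j$ for $j<K$, the left side of (A1) is at most
\[
\frac{K\Gamma(g)\sigma^*}g+O(\epsilon)\le\frac1{2t}+O(\epsilon).
\]
This is less than $d_n$ for small $\epsilon$, because $d_n>1/t$. Lemma~\ref{lem:scheme} now gives the rate $C^*-O(\epsilon)$.

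\subsection{The converse and its equality case}
Use Lemma~\ref{lem:chain}, and put $\sigma=D-g=\sum_i(d(\cG_i)-1)$. By~\eqref{eq:shearer} and (B3),
\begin{equation}\label{eq:tight}
m_j\ge\sum_i\psi_j(\cG_i)\ge\sigma+gm_{j+1}\qquad(1\le j\le K-1).
\end{equation}
So $m_1\ge\Gamma(g)\sigma$. Averaging (B2) over the $e$-sets that meet each group at most once gives $eD/N\le1-m_1$. Comparing with~\eqref{eq:star}, we get $\sigma\le\sigma^*$. Hence $C_K\le C^*$.

Now let the rates tend to $C^*$. Then all these inequalities are equalities, as are the bounds on the rate in~\eqref{eq:rate}. We draw four conclusions.

{\it Step 1: the structure of $\psi_j$.} Since $\sum_nu_K(\{n\})=D$, we have $u_K=d$. So $u_j(\{n\})\le d_n$, the function $d-u_j$ is nondecreasing, and $\psi_j=d-u_j$. All the $e$-sets in the average have weight $z$. Exchanging one server at a time shows that $d_n=D/N$ for all $n$. Thus $d(\cT)-1=\sigma/g$ for every $t$-set, and~\eqref{eq:tight} gives, for $j\le K-1$,
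\begin{equation}\label{eq:unit}
\psi_j(\cG_i)=\frac\sigma g+m_{j+1}=\frac{m_j}g=:\nu_0\,\omega_j,\qquad\omega_j>0 .
\end{equation}
Moreover, $\psi_j(\cX)=\sum_i\psi_j(\cX\cap\cG_i)$ for every $\cX$. Supermodularity gives ``$\ge$''. Adding the sets $\cG_i\setminus\cX$ to $\cX$ one at a time gives $m_j-\psi_j(\cX)\ge\sum_i(\psi_j(\cG_i)-\psi_j(\cX\cap\cG_i))$, which is ``$\le$''.

{\it Step 2: lower bounds.} Let $\pi_j$ be the average of $\psi_j$ over the marked pairs. Each group other than $\cG_1$ contains $\nu_0$ disjoint marked pairs, so $\pi_j\le\omega_j$. Singletons belong to $\EE$ and contribute nothing. By Step 1 and symmetry, the average of $\psi_j$ over the test sets for $\cY$ is therefore
\[
\psi_j(\cY)+(\nu_0-\nu(\cY))\pi_j .
\]
By (B3) and~\eqref{eq:unit}, this is at least $\nu_0\omega_j$. Taking $\cY=\emptyset$ gives $\pi_j=\omega_j$. Hence
\begin{equation}\label{eq:lower}
\psi_j(\cY)\ge\nu(\cY)\,\omega_j\quad(\cY\subseteq\cX_0),\qquad\psi_j(\cX_0)\le\psi_j(\cG_1)=\nu_0\,\omega_j .
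\end{equation}

{\it Step 3: $\psi_{K-1}$ vanishes on every independent set $\cI$.} For $K=2$ this is (B1). Let $K\ge3$. By Step 2 and~\eqref{eq:unit}, the average of $\psi_j(\cT)-m_{j+1}$ over the test sets for $\cI$ is $\psi_j(\cI)+\sigma/g$. So (B3) gives $\psi_{K-2}(\cI)\le\psi_{K-1}(\cI)$. By Lemma~\ref{lem:basic}(iv), $\psi_j(\cI)=d(\cI)-u_j(\cI)$ is convex in $j$, and it vanishes at $j=K$. Hence $2\psi_{K-1}(\cI)\le\psi_{K-2}(\cI)$, and so $\psi_{K-1}(\cI)=0$.

{\it Step 4: recovering $M$.} Write $\omega=\omega_{K-1}$. By supermodularity and~\eqref{eq:lower}, adding an element $x$ to any subset of $\cX_0$ increases $\psi_{K-1}$ by at most
\[
\psi_{K-1}(\cX_0)-\psi_{K-1}(\cX_0\setminus\{x\})\le\omega .
\]
Starting from a maximal independent subset of $\cY$, Step 3 gives $\psi_{K-1}(\cY)\le\nu(\cY)\omega$. With~\eqref{eq:lower}, this is an equality. Thus, on subsets of $\cX_0$,
\[
u_{K-1}(\cY)=\omega\rk(\cY)+(D/N-\omega)|\cY| .
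\]
This function is almost entropic, and its tight part is $\omega\rk^{\rm ti}$. By Fact~\ref{fact:tight}, $\rk^{\rm ti}$ is almost entropic. So is $\rk$, which is $\rk^{\rm ti}$ plus a nonnegative modular function. This completes the proof of Lemma~\ref{lem:red}.

\section{Conclusions}
The two regimes of ETPIR persist for all patterns, and a single linear program decides which one applies. For groups of servers with separate thresholds, the capacity is known exactly for every $K$ and is attained with zero error. For general patterns no effective exact formula exists, already with three messages and one tapped server.

Several questions remain open. We do not know the exact exponent in Theorem~\ref{thm:regimes}(b) if $\lambda_\ent<\lambda_\lin$, nor whether the capacity is decidable for two messages and one tapped server. Theorem~\ref{thm:undec} does not rule out an algorithm that approximates the capacity to any prescribed accuracy. Finally, our results on common randomness concern schemes at capacity. In the threshold case, less randomness makes retrieval impossible~\cite{WSS}. For other patterns there may be a tradeoff with the rate, which we have not determined.

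\end{document}
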